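\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\operatorname{E}}
\newcommand{\mass}{\operatorname{M}}
\newcommand{\FV}{\operatorname{FV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\restr}{\mathbin{\llcorner}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{subclaim}{Claim}[theorem]
\newenvironment{subproof}{\noindent{\it Proof of claim.}}{\hfill$\diamond$\par\medskip}

\title{Integrality of Flat Norm Decompositions in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{flat norm} measures a $d$-dimensional current by splitting it, as cheaply as possible, into a $d$-current and the boundary of a $(d+1)$-current. The pieces may have real multiplicities even if the input is integral.

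When can the pieces be chosen integral, and how much is lost by insisting on it? Ibrahim, Krishnamoorthy and Vixie obtained integral optimal decompositions for $1$-currents in the plane, and for all currents of codimension one under a conjecture on triangulations. They left codimension two open. Gennaioli, Marinucci, Rindler and Turnbull recently bounded the loss in $\R^n$ by a factor depending on $d$ and $n$.

We show that every integral $d$-current in $\R^n$ has an integral optimal decomposition if and only if $d\in\{0,n-1,n\}$. In particular, integrality fails for a $1$-cycle in $\R^3$. We also prove the triangulation conjecture. Finally, we show that for $1\le d<n$ the worst loss is at least $c\sqrt{\log(n-d)}$, so it has no bound independent of the ambient dimension.
\end{abstract}

\section{Introduction}

A current is a generalized oriented surface, and an integral current is one that is rectifiable, has integer multiplicities, and has a boundary of the same kind. The flat norm $\F(T)$ is the least value of $\mass(X)+\mass(S)$ subject to $T=X+\partial S$. This is a convex problem, because $X$ and $S$ may have real multiplicities. Restricting them to be integral gives a possibly larger quantity $\F^\Z(T)$, whose minimizers are geometric objects of the same type as $T$.

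Does the convex problem already have an integral solution? Ibrahim, Krishnamoorthy and Vixie \cite{IKV} showed that it does for $1$-currents in $\R^2$. Their main theorem extends this to $d$-currents in $\R^{d+1}$, assuming a conjecture about subdivisions of simplicial complexes. They gave counterexamples in codimension three and higher, and raised the possibility of a positive result for $1$-currents in $\R^3$.

\medskip
\noindent{\bfseries Our Contributions:}
We answer the question for every $d$ and $n$. Integral optimal decompositions always exist exactly when $d\in\{0,n-1,n\}$, and in every other case there is a counterexample without boundary (Theorem~\ref{thm:main}). In codimension one we prove more: every optimal decomposition is an average of integral optimal ones (Theorem~\ref{thm:round}). This proof uses no triangulations, but we settle the conjecture of \cite{IKV} as well (Theorem~\ref{thm:subdiv}).

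We then show that the failure of integrality becomes arbitrarily severe as the codimension grows. For each $d\ge1$, the ratio $\F^\Z/\F$ on $d$-cycles in $\R^n$ can be as large as $c\sqrt{\log(n-d)}$ (Theorem~\ref{thm:gap} and Corollary~\ref{cor:gap}). The underlying examples are $1$-cycles $T$ for which spanning $T$ takes $c\sqrt{\log n}$ times as much area as spanning $2T$.

\medskip
\noindent{\bfseries Related Work:}
For boundaries of codimension one, integrality follows from the link between the flat norm and the $L^1$TV functional \cite{CE,MV}. In the least area problem, real and integral minima agree for boundaries of dimension zero or of codimension at most two \cite{Fe74}. Our example in $\R^3$ thus has no least area counterpart. The two minima can differ for curves in $\R^4$, as shown by L.~C.~Young \cite{LY}, White \cite{Wh84} and Morgan \cite{Mo}.

R.~Young \cite{RY} proved that the least integral filling of $T$ is bounded by a constant times that of $\nu T$, the constant depending on $\nu$, $d$ and $n$. This answered a question studied by Almgren \cite{Wh98}. Gennaioli, Marinucci, Rindler and Turnbull \cite{GMRT} proved that real and integral filling volumes are comparable, and deduced that $\F^\Z\le C(d,n)\,\F$. Our lower bound shows that the dependence on $n$ cannot be removed from either theorem, even for $d=1$ and $\nu=2$. We know of no earlier lower bound that tends to infinity with $n$.

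\subsection{Definitions}

We follow \cite{Fe69}. All currents have compact support, $\mass$ denotes mass, and $\|T\|$ is the mass measure of $T$. A decomposition $T=X+\partial S$ is \emph{integral} if $X$ and $S$ are integral currents. For $\lambda>0$ put
\[
\F_\lambda(T)=\min\{\mass(X)+\lambda\mass(S)\mid T=X+\partial S\}.
\]
The minimum is attained \cite[4.1.12]{Fe69}. For integral $T$, let $\F^\Z_\lambda(T)$ be the infimum over integral decompositions. We omit $\lambda$ when it equals $1$, and call a decomposition \emph{optimal} if it attains $\F(T)$. If $T'$ is the dilation of a $d$-current $T$ by the factor $\lambda$, then $\F(T')=\lambda^d\F_\lambda(T)$ and $\F^\Z(T')=\lambda^d\F^\Z_\lambda(T)$. We may therefore construct examples at any convenient scale.

For $1\le d<n$, the \emph{integrality gap} is
\[
\Gamma(d,n)=\sup\{\F^\Z(T)/\F(T)\mid T\text{ is a nonzero integral $d$-cycle in }\R^n\}.
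\]
The least mass of an integral current with boundary $T$ is denoted $\FV(T)$. We write $\Z_3$ for the field with three elements, and $|y|$ for the size of the support of a $\Z_3$-valued function $y$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

\subsection{Overview}

In codimension one, $S$ is given by a function $f$, which we round to $\lfloor f+t\rfloor$ with $t$ random. This is the coarea argument familiar from the least area problem \cite{Fe74,HP}. The additional point is that rounding also preserves the mass of $T-\partial S$ on average, although $T$ need not be a boundary.

In $\R^3$ we borrow L.~C.~Young's device of cutting a nonorientable surface into thin strips with alternating orientations. We apply it to a M\"obius band with a very short boundary. A real decomposition can take $X$ to be half of that boundary, whereas an integral one must pay for a long one-sided curve.

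To make the gap large, we construct a closed surface with $m$ cells that cannot be oriented without cutting $cm$ edges. We place it in $\R^n$ so that points at Euclidean distance $r$ have intrinsic distance $O(r^2)$, for a long range of $r$. Twice the cut locus bounds the surface itself. On the other hand, an integral filling of the cut locus must have a cross section of length $cm/r$ at distance $r$ from the surface. Integrating in $r$ gives a logarithm.

\section{Preliminaries}

Both constructions use the following lower bound for integral decompositions. For a compact set $A\subset\R^n$, write $A_r=\{p\mid\dist(p,A)<r\}$.

\begin{lemma}\label{lem:slice}
Let $T$ be a polyhedral integral $1$-cycle in $A_a$. For $r\ge a$, let $\ell(r)$ be the infimal total length of a finite family of closed Lipschitz curves in $A_r$ whose sum is homologous to $T$ in $A_r$. Then for $b>a$ and every integral decomposition $T=Y+\partial R$,
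\[
\int_a^b\ell(r)\,dr\le(b-a)\mass(Y)+\|R\|(A_b\setminus A_a).
\]
\end{lemma}
\begin{proof}
Slice $R$ by the distance to $A$ \cite[4.2.1]{Fe69}. For almost every $r\in(a,b)$, the current $R\restr A_r$ is integral, and the cycle $Z_r=T-\partial(R\restr A_r)$ differs from $Y\restr A_r$ by the slice. Hence $\int_a^b\mass(Z_r)\,dr$ is at most the right side above.

By \cite[4.2.25]{Fe69}, $Z_r$ is a countable sum of closed Lipschitz curves in $\overline{A_r}$ of total length $\mass(Z_r)$. Let $r'>r$. All but finitely many of the curves are shorter than $(r'-r)/2$, and these bound cones of summable mass in a compact subset of $A_{r'}$. Integral currents compute the singular homology of an open set \cite[4.4.1]{Fe69}, so $\ell(r')\le\mass(Z_r)$. Since $\ell$ is monotone, it follows that $\ell(r)\le\mass(Z_r)$ for almost every $r$.
\end{proof}

The next lemma reduces all of our negative results to the case $d=1$.

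\begin{lemma}\label{lem:raise}
We have $\Gamma(d,n+1)\ge\Gamma(d,n)$ and $\Gamma(d+1,n+1)\ge\Gamma(d,n)$.
\end{lemma}
\begin{proof}
Orthogonal projection onto $\R^n$ preserves integrality and does not increase mass, which gives the first inequality. For the second, write a given cycle as $T=\partial B$ with $B$ integral, and put $T_h=\partial(B\times[0,h])$. Multiplying an optimal decomposition $T=X+\partial S$ by $[0,h]$ gives
\[
\F(T_h)\le h\F(T)+2\mass(S)+2\mass(B).
\]
An integral decomposition of $T_h$, sliced at almost any height in $(0,h)$, gives an integral decomposition of $\pm T$. Hence $\F^\Z(T_h)\ge h\F^\Z(T)$. Now let $h\to\infty$.
\end{proof}

Section~\ref{sec:gap} relies on two results from combinatorics. The first is the nonbipartite, $4$-regular case of Morgenstern's Ramanujan graphs.

\begin{theorem}[Morgenstern \cite{Mg}]\label{thm:ram}
For every large even $j$, the group $\mathrm{PSL}_2(3^j)$ has a pair of generators whose $4$-regular Cayley graph has girth at least $cj$, and whose normalized adjacency operator has norm at most $\sqrt3/2$ on functions of mean zero.
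\end{theorem}

The degree of a function $\Z_3^s\to\Z_3$ is the least degree of a polynomial representing it. We use two standard facts. A function on $\Z_3^k$ has degree less than $2k$ exactly when its values sum to zero. Also, by the minimum distance formula for Reed--Muller codes,
\begin{equation}\label{eq:mindist}
y\neq0\ \text{ and }\ \deg y\le2(s-k)\quad\Longrightarrow\quad|y|\ge3^k.
\end{equation}
In view of the first fact, the optimal analysis of the low degree test takes the following form for degree $2(s-D)-1$.

\begin{theorem}[Haramaty, Shpilka and Sudan \cite{HSS}]\label{thm:test}
Let $0\le D<s$ and $y\colon\Z_3^s\to\Z_3$. Let $\Delta$ be the least value of $|e|$ over functions $e$ with $\deg(y-e)<2(s-D)$. If $Q$ is a uniformly random affine subspace of codimension $D$, then
\[
\Pr\Big[\sum_{p\in Q}y(p)\ne0\Big]\ge c\min\{1,3^{-D}\Delta\}.
\]
\end{theorem}

We also use the Johnson--Lindenstrauss lemma \cite{JL}: any $k\ge2$ points of a Hilbert space embed with distortion at most $2$ in a Euclidean space of dimension at most $C\log k$.

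\section{Results}

We begin with codimension one.

\begin{theorem}\label{thm:round}
Let $T$ be an integral $d$-current in $\R^{d+1}$, and let $T=X+\partial S$ with $X$ and $S$ of finite mass. There are decompositions $T=X_t+\partial S_t$, integral for almost every $t\in(0,1)$, such that
\[
\int_0^1S_t\,dt=S,\qquad\int_0^1\mass(S_t)\,dt=\mass(S),\qquad\int_0^1\mass(X_t)\,dt=\mass(X).
\]
If the given decomposition is optimal, then almost all of these are optimal.
\end{theorem}
\begin{proof}
For $\theta\in\Z$ and $a,b\in\R$ we have
\begin{equation}\label{eq:floor}
\int_0^1\big|\theta-\lfloor a+t\rfloor+\lfloor b+t\rfloor\big|\,dt=|\theta-a+b|.
\end{equation}
Indeed, the integer inside the absolute value has mean $\theta-a+b$ and differs from that mean by less than $1$, so it cannot take both signs.

The current $S$ is normal and of top dimension, so it is integration against a compactly supported $f\in BV(\R^{d+1})$ \cite[4.5.7]{Fe69}. Identify $d$-currents of finite mass isometrically with vector measures, in such a way that $\partial S$ becomes $Df$. Then $T=\theta\nu\,\mathcal H^d\restr J$, where $J$ is a rectifiable set of finite measure, $\nu$ is a unit normal, and $\theta$ is integer valued.

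Let $S_t$ correspond to $f_t=\lfloor f+t\rfloor$, and put $X_t=T-\partial S_t$. The first identity is clear, and the second is \eqref{eq:floor} with $\theta=b=0$. The superlevel sets of $f_t$ are $\{f\ge k-t\}$ for $k\in\Z$, so the coarea formula \cite[Theorem 3.40]{AFP} gives
\begin{equation}\label{eq:coarea}
\int_0^1|Df_t|(B)\,dt=\int_\R|D1_{\{f\ge s\}}|(B)\,ds=|Df|(B)
\end{equation}
for every Borel set $B$. Thus almost every $f_t$ is an integer valued $BV$ function with compact support, and then $S_t$ and $X_t$ are integral.

By \cite[Theorem 3.77]{AFP}, $f$ has one-sided traces $f^\pm$ almost everywhere on $J$, and $Df\restr J=(f^+-f^-)\nu\,\mathcal H^d\restr J$. The same applies to $f_t$, whose traces equal $\lfloor f^\pm+t\rfloor$ wherever $f^\pm+t\notin\Z$. By Fubini's theorem, for almost every $t$ this covers almost all of $J$, and so
\[
\mass(X_t)=\int_J\big|\theta-\lfloor f^++t\rfloor+\lfloor f^-+t\rfloor\big|\,d\mathcal H^d+|Df_t|(\R^{d+1}\setminus J).
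\]
Integrating with \eqref{eq:floor} and \eqref{eq:coarea} gives the third identity. The last assertion follows because $\mass(X_t)+\mass(S_t)\ge\F(T)$ for every $t$.
\end{proof}

The case $d=0$ is classical network flow theory. We include the argument for completeness.

\begin{lemma}\label{lem:zero}
Every integral $0$-current in $\R^n$ has an integral optimal decomposition.
\end{lemma}
\begin{proof}
Let $T=\sum\theta_i\delta_{p_i}$. Join each pair $p_i,p_k$ by an edge of cost $|p_i-p_k|$, and join each $p_i$ to one extra node at cost $1$. Prescribe the demand $\theta_i$ at $p_i$, balanced at the extra node. Some flow of minimum cost is integral, and it defines an integral decomposition of $T$ with no greater cost. By duality, the minimum cost equals $\sum\theta_i\phi(p_i)$ for a $1$-Lipschitz function $\phi\colon\{p_i\}\to[-1,1]$. Extend $\phi$ to $\R^n$ with the same bounds. Testing any decomposition against mollifications of $\phi$ gives $\sum\theta_i\phi(p_i)\le\mass(X)+\mass(S)$.
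\end{proof}

We turn to codimension two.

\begin{theorem}\label{thm:mobius}
There is a polyhedral integral $1$-cycle $T$ in $\R^3$ with $\F(T)<\F^\Z(T)$.
\end{theorem}
\begin{proof}
Call a closed curve in a M\"obius band \emph{odd} if its class in $H_1\cong\Z$ is odd. Removing a small disc from the round projective plane leaves a M\"obius band whose boundary has length less than $1$ and whose odd curves have length at least $\pi$. By the Nash--Kuiper theorem \cite{Ku}, a compact Riemannian surface that embeds smoothly in $\R^3$ has an isometric $C^1$ embedding there. Smoothing such an embedding and triangulating finely, we obtain a polyhedral M\"obius band $\Sigma\subset\R^3$ whose odd curves have length at least $3$ and whose oriented boundary curve $B$ has length less than $1$. Let $\alpha$ be the area of $\Sigma$.

Fix a retraction of a neighborhood onto $\Sigma$. For some $\delta>0$, every closed curve in $\Sigma_{2\delta}$ that retracts to an odd curve has length at least $2$. Otherwise the Arzel\`a--Ascoli theorem would produce an odd curve in $\Sigma$ of length at most $2$. Put $\lambda=1/\delta$.

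For each triangle $\sigma$ of $\Sigma$, choose orthonormal coordinates $x_1^\sigma,x_2^\sigma,x_3^\sigma$ with $\sigma\subset\{x^\sigma_3=0\}$. Given a positive integer $j$, let $S$ be the polyhedral chain with multiplicity $\frac12$ on $\Sigma$, oriented on $\sigma$ by $(-1)^{\lfloor jx_1^\sigma\rfloor}dx_1^\sigma\wedge dx_2^\sigma$. Since $\partial(2S)\equiv B$ modulo $2$, the cycle
\[
T=\tfrac12B+\partial S
\]
is integral. Clearly $\F_\lambda(T)\le\frac12+\frac12\lambda\alpha$. We will show that $\F^\Z_\lambda(T)\ge1+\frac12\lambda\alpha$ for large $j$, so that a dilation of $T$ has the required property. Suppose instead that an integral decomposition $T=Y+\partial R$ satisfies
\begin{equation}\label{eq:suppose}
\mass(Y)+\lambda\mass(R)\le1+\tfrac12\lambda\alpha.
\end{equation}

\begin{subclaim}
$\mass(Y)+\lambda\|R\|(\R^3\setminus\Sigma_\delta)\ge2$.
\end{subclaim}
\begin{subproof}
In $H_1(\Sigma)$ we have $2[T]=[B]=\pm2$, so $[T]$ is odd. Any family of curves homologous to $T$ in $\Sigma_{2\delta}$ thus has a member of length at least $2$. Apply Lemma~\ref{lem:slice} with $a=\delta$ and $b=2\delta$.
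\end{subproof}

\begin{subclaim}
If $j$ is large, then $\|R\|(\Sigma_\delta)>\frac12\alpha-\delta$.
\end{subclaim}
\begin{subproof}
Fix $\epsilon>0$. Choose smooth functions $0\le\chi_\sigma\le1$ with disjoint compact supports in $\Sigma_\delta$, such that the support of $\chi_\sigma$ meets no other triangle and $\sum_\sigma\int_\sigma\chi_\sigma\ge(1-\epsilon)\alpha$. Choose a smooth $2$-periodic function $h$ for which $(-1)^{\lfloor x\rfloor}h'(x)$ takes values in $[0,1]$ and has mean at least $1-\epsilon$. The form
\[
\psi=\frac1j\sum_\sigma\chi_\sigma\,h(jx_1^\sigma)\,dx_2^\sigma
\]
satisfies $|\psi|=O(1/j)$, $|d\psi|\le1+O(1/j)$, and $S(d\psi)\ge\frac12(1-\epsilon)^2\alpha-o(1)$ as $j\to\infty$. Moreover,
\[
R(d\psi)=S(d\psi)+(\tfrac12B-Y)(\psi).
\]
By \eqref{eq:suppose}, the masses of $Y$ and $R$ are bounded independently of $j$. Hence $\|R\|(\Sigma_\delta)\ge\frac12(1-\epsilon)^2\alpha-o(1)$, and a small $\epsilon$ gives the claim.
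\end{subproof}

Together the claims give $\mass(Y)+\lambda\mass(R)>1+\frac12\lambda\alpha$, contradicting \eqref{eq:suppose}.
\end{proof}

Our main result follows.

\begin{theorem}\label{thm:main}
Let $0\le d\le n$. Every integral $d$-current in $\R^n$ has an integral optimal flat norm decomposition if and only if $d\in\{0,n-1,n\}$. For $1\le d\le n-2$ there is an integral $d$-cycle $T$ with $\F(T)<\F^\Z(T)$.
\end{theorem}
\begin{proof}
For $d=n$ the only decomposition is $X=T$, $S=0$. The cases $d=n-1$ and $d=0$ are Theorem~\ref{thm:round} and Lemma~\ref{lem:zero}. In the remaining cases, Lemma~\ref{lem:raise} and Theorem~\ref{thm:mobius} give $\Gamma(d,n)\ge\Gamma(1,3)>1$.
\end{proof}

We close this section by proving the subdivision conjecture of \cite{IKV}. It concerns the regularity constant
\[
\vartheta_K=\sup_{\sigma\in K}\frac{\operatorname{diameter}(\sigma)\operatorname{perimeter}(\sigma)}{B_\sigma}+2\sup_{\sigma\in K}\frac{\operatorname{diameter}(\sigma)}{\operatorname{inradius}(\sigma)},
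\]
where $B_\sigma$ is the volume of a ball with the dimension of $\sigma$ and half its inradius. Both quotients depend only on the similarity class of $\sigma$.

\begin{theorem}\label{thm:subdiv}
Let $K$ be a finite $p$-dimensional simplicial complex in $\R^q$. For every $\epsilon>0$, there are a subdivision $M$ of $K$ and a subcomplex $M'$ such that $M\setminus M'$ lies within distance $\epsilon$ of the $(p-1)$-skeleton of $K$, $\vartheta_M\le\alpha_K$, and $\vartheta_{M'}\le\beta_p$. Here $\alpha_K$ depends only on $K$, and $\beta_p$ only on $p$.
\end{theorem}
\begin{proof}
On each maximal simplex, choose a $2$-bi-Lipschitz system of affine coordinates that are rational combinations of the barycentric coordinates. This is possible by perturbing an orthonormal system. For any simplex $\tau$, let $\mathcal L_\tau$ consist of the restrictions to $\tau$ of the chosen coordinates of all maximal simplices containing it.

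Given a positive integer $k$, cut the relative interior of each $\tau$ into relatively open convex cells along the level sets $y\in k^{-1}\Z$, for $y\in\mathcal L_\tau$. Passing to a face of $\tau$ only adds cuts, so the boundary of each cell is a union of cells. Triangulate the cells in order of dimension, coning each boundary from the average of the extreme points of the closed cell. Call the result $M$.

The extreme points solve linear systems whose matrices come from a fixed finite list of rational matrices and whose right sides lie in $k^{-1}\Z$. Each cell has a bounded number of them. Hence all vertices of $M$ have barycentric coordinates in $(bk)^{-1}\Z$, for an integer $b$ independent of $k$. The simplices of $M$ have diameter $O(1/k)$, so they fall into a finite set of similarity classes independent of $k$. This gives $\alpha_K$.

Let $M'$ triangulate the closed grid cubes that lie in the interiors of the $p$-simplices. Up to scale, its simplices are $2$-bi-Lipschitz affine images of those in the barycentric subdivision of a cube, which gives $\beta_p$. The rest of $M$ lies within $O(1/k)$ of the $(p-1)$-skeleton, and we take $k$ large.
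\end{proof}

\section{The Integrality Gap and the Least Area Problem}\label{sec:gap}

By Theorem~\ref{thm:main} and \cite{GMRT}, we have $1<\Gamma(d,n)<\infty$ for $1\le d\le n-2$. We now show that $\Gamma(d,n)$ tends to infinity with $n$. Most of the work lies in constructing the following surfaces.

\begin{theorem}\label{thm:surface}
For every large $\rho$ there are a closed surface $\widehat K$, tiled by octagons and having $m$ edges, an integral cellular $1$-cycle $\Theta$, and a map $u$ from the vertices of $\widehat K$ to $\R^n$, with $n\le\exp(C\log^2\rho)$, such that:
\begin{enumerate}
\item[(a)] $2\Theta$ is the boundary of the sum of the faces, suitably oriented;
\item[(b)] closed edge paths of length at most $\rho$ are contractible;
\item[(c)] every integral cellular cycle homologous to $\Theta$ uses at least $cm$ edges;
\item[(d)] $|u(v)-u(v')|\le1$ for adjacent vertices, and $|u(v)-u(v')|^2\ge c\min\{\dist(v,v'),\rho\}$ for all vertices, where $\dist$ is the edge path distance.
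\end{enumerate}
\end{theorem}

The construction draws on several known ideas. We map a surface group to a free group by Baumslag's twisting \cite{Ba}. Passing to a homology cover in order to embed in Hilbert space is due, for graphs, to Arzhantseva, Guentner and \v Spakula \cite{AGS}. The use of low degree tests to keep the cover small is modeled on the short code of Barak et al.\ \cite{BG}; see also \cite{GVZ}.

\begin{proof}
Let
\[
\Pi=\langle a_1,a_2,b_1,b_2\mid a_1^2a_2^2=b_1^2b_2^2\rangle.
\]
Its presentation complex is the closed surface with four crosscaps, and each generator reverses orientation. Give this surface the dual cell structure $K_0$, which has one vertex, four edges and one octagonal face. Orient the face. Since the loop dual to an edge reverses orientation, the face induces the same orientation on that edge from both sides. We use these orientations and lift them to all covers. Then
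\begin{equation}\label{eq:unsigned}
\text{in every cover of $K_0$, the boundary of a face is the sum of its eight edges.}
\end{equation}

Choose an integer $k$ with $\rho\le k\le C\rho$ such that closed edge paths in $K_0$ of length at most $\rho$ represent elements of $\Pi$ of word length at most $k$. Put $\omega=a_1^2a_2^2$, and map $\Pi$ to the free group $\langle a_1,a_2\rangle$ by
\[
a_i\mapsto a_i,\qquad b_i\mapsto\omega^ka_i\omega^{-k}.
\]
Take $G=\mathrm{PSL}_2(3^j)$ from Theorem~\ref{thm:ram}, with $j$ comparable to $\rho^2$ and girth greater than $9k^2$. Sending $a_1,a_2$ to its generators gives a surjection $\Pi\to G$. Let $K$ be the corresponding regular cover of $K_0$, and let $N$ be the order of $G$.

\begin{subclaim}\label{cl:girth}
Closed edge paths in $K$ of length at most $\rho$ are contractible.
\end{subclaim}
\begin{subproof}
Let $g\in\Pi$ be nontrivial and of length at most $k$. Its image in the free group has length at most $9k^2$, so it suffices to show that this image is nontrivial. Write $g$ as an alternating product of words in the $a_i$ and words in the $b_i$. A factor that is a power of $\omega$ can be absorbed into a neighbor without increasing the total length. If only one factor remains, we are done.

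Otherwise the image is a product of words $w\notin\langle\omega\rangle$, each of length at most $k$, alternating with powers $\omega^{\pm k}$. Two consecutive letters of $\cdots\omega\omega\cdots$ determine their position modulo $4$. So in the Cayley tree, the axis of $\omega$ and its translate by such a $w$ share at most one edge. It follows that at most $k+1$ letters cancel from each end of each power. Each power has $4k$ letters, so the product is nontrivial.
\end{subproof}

Let $H$ be the graph whose vertices are the faces of $K$, with an edge $xy$ for each edge of $K$ separating faces $x$ and $y$. It is the simple $8$-regular Cayley graph of $G$ for the images of $a_i^{\pm1},b_i^{\pm1}$. The images of the $b_i$ are simultaneously conjugate to those of the $a_i$. Hence the normalized adjacency operator $P$ of $H$ has norm at most $\sqrt3/2$ on functions of mean zero. Let $L$ be the least even integer with $(\sqrt3/2)^{L-1}\le N^{-3}$. Then $L$ is comparable to $\rho^2$, and
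\begin{equation}\label{eq:mix}
|P^l(x,y)-N^{-1}|\le N^{-3}\qquad\text{for }l\ge L-1.
\end{equation}

Put $\zeta=e^{2\pi i/3}$, and define $\kappa(w)=w^3/|w|^2$ for $w\in\mathbb C$, with $\kappa(0)=0$. The map $\kappa$ preserves moduli and triples arguments. It is therefore odd and $3$-Lipschitz, and it satisfies
\begin{equation}\label{eq:kappa}
\kappa(\zeta w)=\kappa(w),\qquad\min_{h\in\Z_3}|w-\zeta^hw'|\le|\kappa(w)-\kappa(w')|.
\end{equation}

\begin{subclaim}\label{cl:cut}
Let $\widehat K$ be a finite regular cover of $K$ whose deck group is an elementary abelian $3$-group, and let $\Theta$ be the sum of its edges. Then (a), (b) and (c) hold.
\end{subclaim}
\begin{subproof}
Parts (a) and (b) follow from \eqref{eq:unsigned} and Claim~\ref{cl:girth}. For (c), we first show that every complex function $f$ on the faces of $\widehat K$ satisfies
\begin{equation}\label{eq:odd}
\sum_{xy}|f(x)+f(y)|^2\ge c\sum_x|f(x)|^2,
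\end{equation}
where the left sum runs over the edges. On $K$ itself this follows from the bound on $P$. Both sides are quadratic forms invariant under the deck group, so we may assume that $f$ transforms by a character of that group. Characters take values in $\{1,\zeta,\zeta^2\}$, so $\kappa\circ f$ descends to $K$. Now \eqref{eq:odd} follows from $|\kappa(f(x))+\kappa(f(y))|\le3|f(x)+f(y)|$.

A cycle homologous to $\Theta$ has coefficient $1+h(x)+h(y)$ on the edge $xy$, for some integer function $h$. By \eqref{eq:odd} with $f=(-1)^h$, at least $cm$ of these coefficients are odd.
\end{subproof}

It remains to choose such a cover that is not too large and satisfies (d). For the rest of the proof, chains and cochains on $K$ have coefficients in $\Z_3$. By \eqref{eq:unsigned}, a $1$-cochain $\gamma$ is a cocycle exactly when $\sum_y\gamma(xy)=0$ for every face $x$. For a walk $p=(e_1,e_2,\dots)$ in $H$, put $[p]=e_1-e_2+e_3-\cdots$, regarded as a cochain. This is a cocycle if $p$ is closed and of even length.

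Let $\eta$ be the cocycle of a uniformly random closed walk of length $2L$. For a $1$-chain $z$, let $\wt(z)$ be the least value of $|z+\partial h|$ over $2$-chains $h$.

\begin{subclaim}\label{cl:sound}
Every $1$-chain $z$ satisfies $\Pr[\langle\eta,z\rangle\ne0]\ge c\min\{1,L\wt(z)/N\}$.
\end{subclaim}
\begin{subproof}
Let $P_z(x,y)=\zeta^{z(xy)}P(x,y)$. We first show that $\|P_z\|\le1-c\wt(z)/N$. Choose $f,f'$ with $\|f\|_2^2=\|f'\|_2^2=N$ and $\langle P_zf',f\rangle=N\|P_z\|$. Summing over ordered adjacent pairs, we have
\[
\mathcal E:=\sum_{(x,y)}|f(x)-\zeta^{z(xy)}f'(y)|^2=16N(1-\|P_z\|),
\]
and we must prove $\wt(z)\le C\mathcal E$. Applying $\kappa$ gives $\sum|\kappa(f(x))-\kappa(f'(y))|^2\le9\mathcal E$. The bipartite double of $H$ has spectral gap at least $1-\sqrt3/2$. So there is a constant, which we write as $\kappa(w)$, such that
\[
\|\kappa\circ f-\kappa(w)\|_2^2+\|\kappa\circ f'-\kappa(w)\|_2^2\le C\mathcal E.
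\]
If $|w|<\frac12$, then $\mathcal E\ge cN$, which suffices because $K$ has $4N$ edges. Suppose $|w|\ge\frac12$. By \eqref{eq:kappa}, there are $\Z_3$-valued functions $h,h'$ with $\|f-w\zeta^h\|_2^2+\|f'-w\zeta^{-h'}\|_2^2\le C\mathcal E$. Hence $z(xy)=h(x)+h'(y)$ for all but $C\mathcal E$ ordered pairs. Adding the equations for $(x,y)$ and $(y,x)$ shows that $z$ agrees with $\partial\big((h+h')/2\big)$ on all but $C\mathcal E$ edges, as required.

Expanding traces as sums over closed walks, and using $\tr P^{2L}\ge1$ and \eqref{eq:mix}, we obtain
\[
1-\tfrac32\Pr[\langle\eta,z\rangle\neq0]=\frac{\tr(P_zP_z^*)^L}{\tr P^{2L}}
\le\|P_z\|^L\tr(P_zP_z^*)^{L/2}\le\|P_z\|^L\tr P^L\le(1+N^{-2})e^{-cL\wt(z)/N}.
\]
This proves the claim when $\wt(z)\ge1$, since $N$ is large. The other case is trivial.
\end{subproof}

These cocycles span too large a space for our purposes, so we will use only certain sums of their translates. Identify the $2\times2$ matrices over the field of order $3^j$ with $\Z_3^s$, where $s=4j$. Regard a function $y\colon G\to\Z_3$ as an even function on $\mathrm{SL}_2(3^j)$, extended by zero to $\Z_3^s$. Let $D$ be the least integer with $3^D\ge L^4\rho$, so that $D\le C\log\rho<s$. With $Q$ as in Theorem~\ref{thm:test}, put
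\[
\|y\|_*=3^D\Pr\Big[\sum_{p\in Q}y(p)\neq0\Big].
\]
This quantity is subadditive and unchanged when $y$ is negated. It is invariant under right translation by $G$, because matrix multiplication is linear. It is at most $2|y|$, where the support is counted in $G$.

\begin{subclaim}\label{cl:sparse}
Let $y\colon G\to\Z_3$.
\begin{enumerate}
\item[(i)] If $\|y\|_*=0$ and $2|y|<3^D$, then $y=0$.
\item[(ii)] If $\|y\|_*\le c3^D$, there is $y^\circ\colon G\to\Z_3$ with $\|y-y^\circ\|_*=0$ and $|y^\circ|\le C\|y\|_*$.
\end{enumerate}
\end{subclaim}
\begin{subproof}
By Theorem~\ref{thm:test}, $\|y\|_*=0$ exactly when $\deg y<2(s-D)$, so (i) follows from \eqref{eq:mindist}. In (ii), with $c$ small enough, the same theorem gives a function $e$ on $\Z_3^s$ with $\deg(y-e)<2(s-D)$ and $|e|\le C\|y\|_*<3^{D-1}$. We check that $e$ comes from a function on $G$.

Let $q$ be a coordinate of $\det-1$ over $\Z_3$. Then $q$ has degree at most $2$ and $qy=0$. Thus $qe=q(e-y)$ has degree less than $2(s-D+1)$, and it vanishes by \eqref{eq:mindist}. So $e$ is supported on $\mathrm{SL}_2(3^j)$. Likewise $e(p)-e(-p)$ has degree less than $2(s-D)$ and support smaller than $3^D$, so $e$ is even.
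\end{subproof}

The group $G$ acts freely on the cells of $K$ from the left. For a $1$-chain $z$ and a cocycle $\gamma$, define $z_\gamma\colon G\to\Z_3$ by $z_\gamma(g)=\langle g\gamma,z\rangle$. Then $|z_\gamma|\le|z||\gamma|$, and $z_{g\gamma}$ is a right translate of $z_\gamma$. With $Q$ and $\eta$ independent, define a random cocycle $\xi$ and a function $\Phi$ by
\[
\xi=\sum_{p\in Q\cap\mathrm{SL}_2(3^j)}p\eta,\qquad
\Phi(z)=\frac{3^D}{L}\Pr[\langle\xi,z\rangle\ne0]=\frac1L\E\|z_\eta\|_*.
\]
Let $U$ be the span of all possible values of $\xi$. For a fixed edge $e$ and $p\in\mathrm{SL}_2(3^j)$ we have
\[
\xi(pe)=\sum_{p'\in\mathrm{SL}_2(3^j)}1_Q(pp'^{-1})\,\eta(p'e).
\]
This is a polynomial in $p$ of degree at most $2D$, because $1_Q$ is one. There are four orbits of edges, so
\begin{equation}\label{eq:dim}
\dim U\le4(s+1)^{2D}\le\exp(C\log^2\rho).
\end{equation}

\begin{subclaim}\label{cl:decode}
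If $z$ is a $1$-chain with $|\partial z|\le2$ and $\Phi(z)\le\rho$, then there is a $1$-chain $z'$ such that $\partial z'=\partial z$, $U$ annihilates $z-z'$, and $|z'|\le C\Phi(z)$.
\end{subclaim}
\begin{subproof}
Choose a face $o$ and, for each face $x$, walks $p_x$ and $p_x'$ in $H$ from $x$ to $o$ of lengths $L$ and $L-1$. For an ordered adjacent pair $(x,y)$, consider the closed walk that follows $xy$, then $p'_y$, then $p_x$ backwards. It has length $2L$, and its cocycle is $\gamma_{xy}=[xy]-[p_y']-[p_x]$. For every cocycle $\gamma$, the equations $\sum_y\gamma(xy)=0$ give
\begin{equation}\label{eq:expand}
2\gamma=\sum_{(x,y)}\gamma(xy)\,\gamma_{xy}.
\end{equation}

First choose $o$ uniformly at random, and then the walks uniformly and independently. By \eqref{eq:mix}, the closed walk defining $\gamma_{xy}$ has density at most $C$ with respect to a uniform closed walk of length $2L$ based at $x$. Translation invariance then gives $\E\|z_{\gamma_{xy}}\|_*\le CL\Phi(z)$. Call a cocycle $\gamma$ \emph{short} if $|\gamma|\le2L$. Taking expectations in the subadditive bound from \eqref{eq:expand}, we find that $\|z_\gamma\|_*\le CL^2\rho$ for every short $\gamma$. Claim~\ref{cl:sparse}(ii) now supplies functions $z_\gamma^\circ$ with
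\[
\|z_\gamma-z_\gamma^\circ\|_*=0,\qquad|z^\circ_\gamma|\le C\|z_\gamma\|_*\le CL^2\rho.
\]

Next fix any one choice of $o$ and the walks. For short $\gamma$ and $g,g'\in G$ we have
\[
z^\circ_{g\gamma}(g')=z^\circ_\gamma(g'g),\qquad 2z^\circ_\gamma=\sum_{(x,y)}\gamma(xy)\,z^\circ_{\gamma_{xy}}.
\]
Indeed, in each identity the difference of the two sides is a function with $\|\cdot\|_*=0$ and support of size at most $CL^3\rho<3^D/2$, so Claim~\ref{cl:sparse}(i) applies. Define
\[
z'(xy)=\tfrac12\big(z^\circ_{\gamma_{xy}}(1)+z^\circ_{\gamma_{yx}}(1)\big).
\]
The second identity gives $\langle\gamma,z'\rangle=z_\gamma^\circ(1)$ for all short $\gamma$, and the first then gives $z'_\gamma=z^\circ_\gamma$.

We draw three conclusions. First, $\|(z-z')_\eta\|_*=0$ for every value of $\eta$, so $U$ annihilates $z-z'$. Second, if $\gamma$ is the coboundary of a vertex $v$, then $z_\gamma(g)=(\partial z)(gv)$ has support of size at most $2$. Claim~\ref{cl:sparse}(i) gives $z'_\gamma=z_\gamma$, so $\partial z'=\partial z$. Third,
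\[
N\Pr[\langle\eta,z'\rangle\ne0]=\E|z'_\eta|\le C\E\|z_\eta\|_*=CL\Phi(z).
\]
Since $N/L$ is much larger than $\rho$, Claim~\ref{cl:sound} yields $\wt(z')\le C\Phi(z)$. Adding a suitable boundary to $z'$ finishes the proof of the claim.
\end{subproof}

Let $\widehat K$ be the cover of $K$ corresponding to the kernel of the evaluation map $\pi_1(K)\to U^*$. Claim~\ref{cl:cut} applies to it. Fix a base vertex of $\widehat K$, and for each vertex $v$ let $z^v$ be the projection to $K$ of a path from the base vertex to $v$. The random variable
\[
u_0(v)=(3^{D-1}/L)^{1/2}\,\zeta^{\langle\xi,z^v\rangle}
\]
does not depend on the path. In the Hilbert space $L^2$ we have $\|u_0(v)-u_0(v')\|^2=\Phi(z)$, where $z$ is the projection of any path from $v$ to $v'$. For a single edge $z$ we have $\|z_\eta\|_*\le2|\eta|\le4L$, so $\Phi(z)\le4$.

Now let $v,v'$ be any vertices with $\Phi(z)\le c\rho$, where $c$ is small. Take $z'$ from Claim~\ref{cl:decode}, so that $|z'|\le C\Phi(z)\le\rho$. The projections of $v$ and $v'$ either coincide or lie in one component of the support of $z'$. Join them by a simple path $\pi$ in that support, trivial in the first case. The cycle $z'-\pi$ is a combination of closed paths of length at most $\rho$, so it is a boundary by Claim~\ref{cl:girth}. Thus $U$ annihilates $z-\pi$, and the lift of $\pi$ starting at $v$ ends at $v'$. Hence $\dist(v,v')\le C\Phi(z)$.

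This proves (d) for $u_0/2$ in Hilbert space. The surface $\widehat K$ has at most $N3^{\dim U}$ vertices. By \eqref{eq:dim}, the Johnson--Lindenstrauss lemma and a rescaling give the required map $u$.
\end{proof}

\begin{theorem}\label{thm:gap}
For every large $n$ there is a nonzero polyhedral integral $1$-cycle $T$ in $\R^n$ with
\[
\FV(T)\ge c\sqrt{\log n}\;\FV(2T)\qquad\text{and}\qquad\F^\Z(T)\ge c\sqrt{\log n}\;\F^\Z(2T).
\]
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:surface} with $\log\rho=c\sqrt{\log n}$, where $c$ is small enough that $u$ takes values in $\R^n$. Extend $u$ affinely over the edges and let $T=u_\#\Theta$. The boundary of each face is sent to a closed polygon of length at most $8$. Coning off these polygons and using (a), we get
\begin{equation}\label{eq:upper}
\FV(2T)\le Cm.
\end{equation}

Let $A$ be the image of the vertex set, so that $T$ lies in $A_1$. We claim that the function $\ell$ of Lemma~\ref{lem:slice} satisfies
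\begin{equation}\label{eq:ell}
\ell(r)\ge cm/r\qquad\text{for }1\le r\le c\sqrt\rho.
\end{equation}
For each $p\in A_r$ choose a vertex $v(p)$ with $|p-u(v(p))|<r$, taking $v(p)=u^{-1}(p)$ when $p\in A$. If $|p-p'|\le r$, then (d) gives $\dist(v(p),v(p'))\le Cr^2\le\rho/3$. Send each singular $1$-simplex in $A_r$ of diameter at most $r$, with endpoints $p$ and $p'$, to a shortest edge path from $v(p)$ to $v(p')$. By (b), the boundary of a singular $2$-simplex of diameter at most $r$ is sent to a contractible loop. Since small simplices compute singular homology, we obtain a homomorphism $H_1(A_r)\to H_1(\widehat K)$. It sends $[T]$ to $[\Theta]$.

A closed curve of length $l\le r$ is a single small simplex and is sent to zero. One of length $l>r$ can be cut into at most $2l/r$ small simplices, so it is sent to a cycle with at most $Crl$ edges. Property (c) now gives \eqref{eq:ell}.

By Lemma~\ref{lem:slice} and \eqref{eq:ell}, every integral decomposition $T=Y+\partial R$ satisfies
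\[
\sqrt\rho\,\mass(Y)+\mass(R)\ge cm\log\rho.
\]
Taking $Y=0$ and comparing with \eqref{eq:upper} proves the first inequality. With $\lambda=\rho^{-1/2}$ we also get $\F_\lambda^\Z(T)\ge c\lambda m\log\rho$, while $\F^\Z_\lambda(2T)\le C\lambda m$. Dilating $T$ by $\lambda$ gives the second inequality and preserves the first.
\end{proof}

\begin{corollary}\label{cor:gap}
For all $1\le d<n$ we have $\Gamma(d,n)\ge c\sqrt{\log(n-d)}$.
\end{corollary}
\begin{proof}
Since $\F^\Z(2T)\ge2\F(T)$, Theorem~\ref{thm:gap} gives the case $d=1$ for large $n$. Small $n$ are covered by $\Gamma\ge1$. In general, $\Gamma(d,n)\ge\Gamma(1,n-d+1)$ by Lemma~\ref{lem:raise}.
\end{proof}

Almgren asked whether convergence of $2T_i$ in the integral flat topology forces convergence of $T_i$. The answer is yes in $\R^n$ \cite{RY}. It is no in Hilbert space, with integral currents understood as in \cite{AK}.

\begin{corollary}
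There are polyhedral integral $1$-cycles $T_i$ in $\ell^2$ such that $\F^\Z(2T_i)\to0$, but $(T_i)$ is not Cauchy for $\F^\Z$.
\end{corollary}
\begin{proof}
Rescale the cycles of Theorem~\ref{thm:gap} so that $\FV(T_i)=1$ and $\FV(2T_i)\to0$. By orthogonal projection, $\F^\Z$ may be computed in the finite dimensional space containing each cycle. If $T_i=Y+\partial R$ is an integral decomposition, coning off the closed curves that make up $Y$ gives $1\le\mass(Y)^2+\mass(R)$. Hence $\F^\Z(T_i)\ge1$. Now alternate these cycles with the zero cycle.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} determines when the flat norm has integral minimizers, and Corollary~\ref{cor:gap} shows that for no $d\ge1$ is the gap bounded independently of $n$. We have not determined the order of growth of $\Gamma(d,n)$, and we prove no new upper bound on it when $1\le d\le n-2$.

The square root in our lower bound comes only from the dimension count \eqref{eq:dim}. If surfaces as in Theorem~\ref{thm:surface} exist with $n$ polynomial in $\rho$, then the proof of Theorem~\ref{thm:gap} gives $\Gamma(1,n)\ge c\log n$ without change. Is the gap for curves $O(\log n)$? For $d\ge2$ our examples are built from products of curves with intervals, and other cycles might give a faster rate. At the other end of the range, it would be interesting to know the value of $\Gamma(1,3)$, which is the worst-case factor lost by the convex relaxation for closed curves in space.

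\end{document}
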